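\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\up}{up}
\DeclareMathOperator{\dn}{dn}

\title{An $O(\log\log n)$-Approximation Algorithm for\\ Generalized Manhattan Connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic, combinatorial approximation algorithm for the minimum generalized Manhattan connections problem. The input is a set of $n$ points in the plane and a list of pairs of these points. The goal is to find a smallest superset in which every listed pair is joined by a shortest rectilinear path that turns only at points of the superset.

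Our algorithm has ratio $O(\log\log n)$ for arbitrary lists of pairs. The best previous ratio was $O(\sqrt{\log n})$, and doubly logarithmic ratios were known only for special cases.
\end{abstract}

\section{Introduction}

A \emph{Manhattan path} from $p$ to $q$ in a point set $S$ is a sequence of points of $S$ from $p$ to $q$ in which consecutive points share a row or a column, and whose total length is $\|p-q\|_1$. Several network design problems ask for a cheap way to provide such paths. The most basic one is to connect all pairs among $n$ given points. For this, $O(n\log n)$ points always suffice and are sometimes necessary~\cite{GKKS}.

Much of the interest in counting points comes from \emph{binary search trees}. Demaine et al.~\cite{DHIKP} showed that serving an access sequence optimally amounts, up to constant factors, to finding a smallest superset of a planar point set in which every two points, added ones included, are joined by a Manhattan path. The best known ratio for this problem is $O(\log\log n)$. It was first achieved by Tango trees~\cite{DHIP}. It is now also known for the greedy algorithm~\cite{Lew} and, up to lower order factors, for splay trees~\cite{Splay}.

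In the \emph{minimum generalized Manhattan connections problem (MinGMConn)}, introduced by Antoniadis et al.~\cite{ACC}, the pairs to be connected are part of the input. We are given a set $P$ of $n$ points and a set $\cD\subseteq P\times P$ of \emph{demands}. We must find a smallest set $S\supseteq P$ that contains a Manhattan path for every demand. This is a special case of directed Steiner forest. It is also the node-cost counterpart of the generalized minimum Manhattan network problem~\cite{DFK}, where one pays for length instead.

Antoniadis et al.\ proved that MinGMConn is NP-hard, and improved the immediate $O(\log n)$ ratio to $O(\sqrt{\log n})$. They obtained $O(\log\log n)$ for complete $k$-partite demands, along with improved ratios for unit-disk demands and some generalizations. This left open whether the doubly logarithmic ratio known for search trees can be attained for arbitrary demands. To our knowledge, $O(\sqrt{\log n})$ has remained the best general bound. We answer the question affirmatively.

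\begin{theorem}\label{thm:main}
MinGMConn has a deterministic polynomial time $O(\log\log n)$-approximation algorithm. More precisely, the ratio is $O(\log\log s)$ if $P$ occupies at most $s\ge4$ columns or at most $s$ rows. If no two points of $P$ share a row or a column, the same guarantee holds when only the added points $S\setminus P$ are counted.
\end{theorem}

The last statement does need an assumption on the position of the points.

\begin{theorem}\label{thm:ties}
If points of $P$ may share rows and columns, then for some constant $c>0$ it is NP-hard to approximate the minimum of $|S\setminus P|$ within a factor $c\log n$.
\end{theorem}

We do not determine whether MinGMConn has a constant factor approximation, and we claim no new bound for search trees.

Several of our tools have precedents. Binary search over the levels of a balanced tree goes back to van Emde Boas~\cite{vEB}. Chalermsook, Chuzhoy and Saranurak~\cite{CCS} use it for search trees, in the form of a recursion on vertical strips, and trade running time for ratio by solving small subproblems exhaustively. The $\sqrt N\times\sqrt N$ grid in Lemma~\ref{lem:small} is familiar from range searching~\cite{ABR}. Bosman and Olver~\cite{BO} shorten the horizon of inventory problems by cutting time into stretches long enough to pay for a complete reset. Our marked rows apply this device to all dyadic strips at once. The proofs below are self-contained, apart from the hardness of set cover.

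\section{Preliminaries, model and technical overview}\label{sec:prelim}

Logarithms are base $2$, and $x_z,y_z$ denote the coordinates of a point $z$. The \emph{rectangle} of a demand is the closed axis-parallel rectangle spanned by its two endpoints. It contains every Manhattan path between them.

A \emph{solution} for a set of demands $\cD$ is a point set containing a Manhattan path for every demand. We write $\opt(\cD)$ for the minimum size of a solution. A solution contains all endpoints, so there are at most $\opt(\cD)$ of them. It need not contain any other point of $P$. We will prove the following.

\begin{theorem}\label{thm:core}
Suppose the endpoints of $\cD$ occupy at most $s\ge4$ columns. Then a solution of size $O(\log\log s)\cdot\opt(\cD)$ can be found in deterministic polynomial time.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Discard demands with $p=q$, and exchange the axes if $P$ occupies fewer rows than columns. Return $P$ together with the solution of Theorem~\ref{thm:core}. Both $n$ and $\opt(\cD)$ are at most the size of an optimal superset, which gives the first two statements.

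Now suppose that no two points of $P$ share a row or column, and let $S$ be any feasible superset. Fix a path in $S$ without repeated points for each demand. Every point of $P$ on one of these paths is aligned with an added point, and an added point is aligned with at most two points of $P$. Hence $\opt(\cD)\le 3|S\setminus P|$, and the last statement follows.
\end{proof}

The columns are organized into dyadic blocks, with $D=O(\log s)$ levels. The \emph{level} of a demand, or of a horizontal step, is that of the smallest block containing it. Handling each level separately loses a factor $D$. We instead run a binary search for the level of each demand. As the search narrows, the two endpoints move toward each other through a sequence of \emph{anchors}, obtained by rounding their coordinates. A level lies in only $1+\log D$ of the ranges that the search can visit. So we would like to charge the anchor for a range to a step of the optimal solution whose level lies in that range.

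The obstacle is that a single horizontal step may serve endpoints in many different rows, and cannot pay for all of their anchors. These endpoints reach it by vertical steps, so we give vertical steps a level too. We \emph{mark} a sparse set of rows in each block, with more marks in larger blocks. The level of a vertical step is the first level at which it meets a mark. A path that leaves the set of points sharing an anchor then does so by a step whose level is in the right range, unless it meets a mark of a lower level. This is the content of Section~\ref{sec:reduction}.

Marks are rare enough that we can afford to join the middles of all the blocks that share one. So if the block of a demand has a mark in one of the demand's rows, the two endpoints need only reach marked rows in the right order. We call such demands \emph{heavy}. The algorithm does not know which endpoint can be charged for waiting longer, and in Section~\ref{sec:heavy} it resolves this choice for all demands together by computing a vertex cover.

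Every other demand is \emph{light}, and lies in a region with only $O(\log^2s)$ endpoints. In Section~\ref{sec:light} we show that light demands reduce to instances of this size whose optima sum to $O(\log D)\cdot\opt(\cD)$. Such instances can be solved within a constant factor in polynomial time. Theorem~\ref{thm:ties} is proved in Section~\ref{sec:ties}.

\section{Reducing to structured instances}\label{sec:reduction}

\subsection{Increasing demands on a grid}

A demand whose endpoints share a column is served by those endpoints. Write every other demand as $(p,q)$ with $x_p<x_q$, and call it \emph{increasing} if $y_p\le y_q$. A reflection makes the remaining demands increasing. We may therefore assume that all demands are increasing, at the price of a factor $2$ and an additive $\opt(\cD)$.

A Manhattan path for an increasing demand is a \emph{staircase}: each point is directly to the right of, directly above, or equal to the previous one. The following is immediate.

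\begin{observation}\label{obs:mono}
If $\varphi$ and $\psi$ are nondecreasing, then $(x,y)\mapsto(\varphi(x),\psi(y))$ maps staircases to staircases.
\end{observation}

Rounding each coordinate down to the nearest coordinate of an endpoint shows that some optimal solution uses only rows and columns of endpoints. Only the order of the coordinates matters. So we assume that the occupied columns, and likewise the occupied rows, are consecutive integers starting at $0$. From now on, rows and columns are integers.

\subsection{Marking rows}

Let $D=2^R$ be the least power of two with $2^{D-1}\ge s$. Then $D<2\log s+2$ and $R=O(\log\log s)$. For $0\le a\le D$, a \emph{block of level $a$} is a set of columns $\{i2^a,\dots,(i+1)2^a-1\}\subseteq[0,2^D)$ with $i$ an integer. Let $B_a(x)$ be the block of level $a$ containing column $x$, and let $\ell_a(x)$ and $r_a(x)$ be its first and last column. The \emph{spine} of a block of positive level is the last column of its left half.

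Each block $B$ of level $1,\dots,D-1$ sorts the endpoints in its columns by row, breaking ties arbitrarily. It \emph{selects} the row of every $D^2$-th endpoint in this order. The set $Y(B)$ of \emph{marks} of $B$ consists of the rows selected by $B$ or by a block contained in $B$. By convention, blocks of level $0$ have no marks, and every row is a mark of the block of level $D$. Writing $Y_a(x)=Y(B_a(x))$, we have
\begin{equation}\label{eq:nested}
\emptyset=Y_0(x)\subseteq Y_1(x)\subseteq\dots\subseteq Y_D(x)=\mathbb Z .
\end{equation}
A \emph{gap} of $B$ is a maximal interval of rows containing no mark of $B$. Let $M$ be the set of points $(m,y)$ such that, for some block $B$ of level $1,\dots,D-1$, column $m$ is the spine of $B$ and $y\in Y(B)$.

\begin{lemma}\label{lem:marks}
We have $|M|\le\opt(\cD)$. If $B$ has level between $1$ and $D-1$ and $G$ is a gap of $B$, then $B\times G$ contains fewer than $D^2$ endpoints.
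\end{lemma}

\begin{proof}
Let $N\le\opt(\cD)$ be the number of endpoints. Each of fewer than $D$ levels makes at most $N/D^2$ selections, and each selection is inherited by fewer than $D$ of the blocks that contribute to $M$. So $|M|\le N$.

The endpoints in $B\times G$ are consecutive in the sorted order of $B$. If there were $D^2$ of them, $B$ would have selected a row of $G$.
\end{proof}

\begin{definition}
The \emph{level} of a demand, or of a horizontal segment of positive length, is the least $a$ such that both ends lie in the same block of level $a$. The \emph{level} of a vertical segment from $(x,y)$ to $(x,y')$, with $y<y'$, is the least $a$ such that $Y_a(x)$ meets $[y,y']$.
\end{definition}

Demands have levels in $\{1,\dots,D-1\}$, and segments have levels in $\{1,\dots,D\}$.

\subsection{Anchors}

A \emph{range} is a dyadic interval of levels: a set $(a,b]=\{a+1,\dots,b\}\subseteq\{1,\dots,D\}$ such that $b-a$ is a power of two dividing $a$. Every level in $\{1,\dots,D\}$ lies in exactly $R+1$ ranges.

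For a point $z$, let $\up_b(z)$ be the lowest row of $Y_b(x_z)$ that is at least $y_z$, and let $\dn_b(z)$ be the highest one that is at most $y_z$. For a range $I=(a,b]$, put
\[
z_I^+=\bigl(r_a(x_z),\,\up_b(z)\bigr),\qquad z_I^-=\bigl(\ell_a(x_z),\,\dn_b(z)\bigr).
\]
These points are undefined if the required mark does not exist. We call the triples $(+,I,z_I^+)$ and $(-,I,z_I^-)$ \emph{anchors}. Two anchors are the same if all three entries agree. To \emph{buy} an anchor is to add its point to our solution.

Consider a demand $(p,q)$ of level $j$. Let
\[
(0,D]=I_0\supset I_1\supset\dots\supset I_R=(j-1,j]
\]
be the ranges containing $j$, and write $I_i=(a_i,b_i]$. Thus $a_i<j\le b_i$. Set $p_i=p^+_{I_i}$ and $q_i=q^-_{I_i}$, so that $p_0=p$ and $q_0=q$.

Passing from $I_i$ to $I_{i+1}$ either increases $a_i$ or decreases $b_i$. The first moves $p_i$ weakly to the right. The second moves it weakly up, by~\eqref{eq:nested}. The points $q_i$ behave symmetrically. Hence, as long as the points are defined,
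\begin{equation}\label{eq:chains}
p_0,p_1,\dots,p_k\quad\text{and}\quad q_k,\dots,q_1,q_0\quad\text{are staircases.}
\end{equation}

For the analysis, fix an optimal solution $S^*$ that uses only rows and columns of endpoints. An \emph{edge} is a segment between two points of $S^*$ that are consecutive in their row or column. We direct it to the right or upward. The set $E$ of edges has size at most $2\opt(\cD)$. For each demand, fix a staircase $\pi$ made of edges.

\begin{definition}
For every edge $(z,z')$ and every range $I$ containing its level, the anchors $(+,I,z_I^+)$ and $(-,I,(z')_I^-)$ are called \emph{supported}, if they are defined.
\end{definition}

The set $\Sigma$ of supported anchors satisfies
\begin{equation}\label{eq:supported}
|\Sigma|\le2(R+1)|E|\le4(R+1)\opt(\cD).
\end{equation}
The algorithm does not know $\Sigma$. The next lemma is how we recognize its members.

\begin{lemma}\label{lem:support}
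Let $(p,q)$ be a demand of level $j$ with staircase $\pi$, and let $I=(a,b]$ be a range containing $j$.
\begin{enumerate}
\item If $p_I^+$ is defined and every vertical edge of $\pi$ in the columns $B_a(x_p)$ has level greater than $a$, then $(+,I,p_I^+)$ is supported.
\item If $q_I^-$ is defined and every vertical edge of $\pi$ in the columns $B_a(x_q)$ has level greater than $a$, then $(-,I,q_I^-)$ is supported.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z$ be the last point of $\pi$ in $B_a(x_p)\times[y_p,\up_b(p)]$. The points $z$ and $p$ lie in the same blocks of levels $a$ and $b$, and $\up_b(z)=\up_b(p)$. So $z_I^+=p_I^+$. Since $a<j$, we have $z\ne q$. It remains to show that the edge $e$ of $\pi$ leaving $z$ has its level in $I$.

If $e$ is horizontal, it leaves $B_a(x_p)$ but stays within $B_j(x_p)$. So its level is in $(a,j]\subseteq I$. If $e$ is vertical, it ends above row $\up_b(p)$, and so it meets this mark of $Y_b(x_z)$. Its level is then at most $b$, and it is greater than $a$ by assumption.

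The second statement follows in the same way from the first point of $\pi$ in $B_a(x_q)\times[\dn_b(q),y_q]$ and the edge entering it.
\end{proof}

Call a demand $(p,q)$ of level $j$ \emph{heavy} if $Y_j(x_p)$ meets $[y_p,y_q]$, and \emph{light} otherwise. We construct a solution for each class. In both sections below, $\cD$, $S^*$ and $\Sigma$ continue to refer to the whole instance.

\section{Heavy demands}\label{sec:heavy}

Let $(p,q)$ be heavy, of level $j$. Since $b_i\ge j$, all of the points $p_i$ and $q_i$ are defined. Let $m=r_{j-1}(x_p)$ be the spine of the block $B_j(x_p)=B_j(x_q)$. Then $x_p\le m<x_q$, and $M$ contains $(m,y)$ for every $y\in Y_j(x_p)$.

Each endpoint follows its anchors until it can use a marked row to get to the spine. We fix a row $c$ to separate the two sides, and let $p$ look for marks below $c$ and $q$ for marks above $c$. The anchors needed are as follows. For each row $c\in[y_p,y_q]$, define
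\begin{align*}
A(c)&=\{(+,I_i,p_i):\ Y_{a_i}(x_p)\cap[y_p,c]=\emptyset\},\\
Z(c)&=\{(-,I_i,q_i):\ Y_{a_i}(x_q)\cap[c,y_q]=\emptyset\}.
\end{align*}
As $a_0=0$ and the $a_i$ are nondecreasing, \eqref{eq:nested} shows that each of these sets corresponds to a nonempty initial segment of the indices $0,\dots,R$.

To leave the sequence of anchors we need one more point. Let $I=(a,b]$ contain at least two levels, and let $\mu=(a+b)/2$. The \emph{exit} of an anchor $(+,I,z)$ is the point $(x_z,\up_\mu(z))$, and the exit of $(-,I,z)$ is $(x_z,\dn_\mu(z))$, when these exist. An exit depends only on the anchor, and not on any demand.

\subsection{The algorithm}

\begin{enumerate}
\item Form a graph $H$ on anchors. For every heavy demand $(p,q)$ and every row $c$ with $y_p\le c<y_q$, join each member of $A(c)$ to each member of $Z(c+1)$.
\item Let $C$ consist of the vertices covered by a maximal matching in $H$, together with $A(y_q)$ and $Z(y_p)$ for every heavy demand $(p,q)$.
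\item Return $M$, the points of the anchors in $C$, and the exits of these anchors.
\end{enumerate}

\paragraph{Feasibility.}
We first show that any separating row will do, and then that the algorithm has paid for one.

\begin{lemma}\label{lem:route}
Let $(p,q)$ be heavy. If $A(c)\cup Z(c)\subseteq C$ for some $c\in[y_p,y_q]$, then the returned set contains a staircase from $p$ to $q$.
\end{lemma}

\begin{proof}
Let $W=Y_j(x_p)\cap[y_p,y_q]$, which is nonempty. We claim that the returned set contains a staircase from $p$ to a point $(m,\alpha)$, where $\alpha\in W$ and either $\alpha\le c$ or $\alpha=\min W$.

Let $k$ be the last index occurring in $A(c)$. By~\eqref{eq:chains}, the bought points $p_0,\dots,p_k$ form a staircase. If $k=R$, then $p_k=(m,\min W)$ and the claim holds.

Otherwise the index $k+1$ does not occur in $A(c)$. This forces $a_{k+1}>a_k$, so $a_{k+1}$ is the midpoint $\mu$ of $I_k$, and $Y_\mu(x_p)$ meets $[y_p,c]$. Put $\alpha=\up_\mu(p)\le c$. Since $\mu<j$, we have $\alpha\in W$. The column of $p_k$ lies in $B_\mu(x_p)$, and $Y_\mu(x_p)\subseteq Y_{b_k}(x_p)$. Therefore $\up_\mu(p_k)=\alpha$, and the exit of the anchor $(+,I_k,p_k)$ is $(r_{a_k}(x_p),\alpha)$. We go up from $p_k$ to this exit. Since $r_{a_k}(x_p)\le m$, we can then go right to $(m,\alpha)\in M$. This proves the claim.

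In the same way, $Z(c)$ gives a staircase from a point $(m,\beta)\in M$ to $q$, where $\beta\in W$ and either $\beta\ge c$ or $\beta=\max W$. (If the last index in $Z(c)$ is $R$, this staircase starts with a step from $(m,\max W)$ to $q_R=(m+1,\max W)$.)

If $\alpha=\min W$ or $\beta=\max W$, then $\alpha\le\beta$. Otherwise $\alpha\le c\le\beta$. So a vertical step joins the two staircases.
\end{proof}

Given a heavy demand, let $c$ be the lowest row of $[y_p,y_q]$ with $A(c)\subseteq C$. It exists because $A(y_q)\subseteq C$. If $c=y_p$, then $Z(c)\subseteq C$ by step~2. Otherwise some member of $A(c-1)$ is missing from $C$. This member is adjacent to all of $Z(c)$, and $C$ is a vertex cover of $H$, so again $Z(c)\subseteq C$. By Lemma~\ref{lem:route}, the demand is served.

\paragraph{Cost analysis.}
The optimal solution has a separating row of its own, namely the row in which it leaves the spine.

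\begin{lemma}\label{lem:threshold}
For every heavy demand $(p,q)$ there is a row $c^*\in[y_p,y_q]$ such that $A(c)\subseteq\Sigma$ for all $c\in[c^*,y_q]$, and $Z(c)\subseteq\Sigma$ for all $c\in[y_p,c^*]$.
\end{lemma}

\begin{proof}
Let $c^*$ be the row of the edge by which $\pi$ passes from the columns at most $m$ to the columns greater than $m$. Take $c\ge c^*$ and $(+,I_i,p_i)\in A(c)$. Since $a_i<j$, all columns of $B_{a_i}(x_p)$ are at most $m$. So every vertical edge of $\pi$ in these columns lies within the rows $[y_p,c^*]\subseteq[y_p,c]$. These rows contain no mark of $Y_{a_i}(x_p)$, and hence such an edge has level greater than $a_i$. By Lemma~\ref{lem:support}, the anchor is supported. The argument for $Z(c)$ is symmetric.
\end{proof}

For every row $c$, either $c\ge c^*$ or $c+1\le c^*$. So $\Sigma$ contains an end of every edge of $H$, and the matching has at most $|\Sigma|$ edges. Lemma~\ref{lem:threshold} also shows that all the sets $A(y_q)$ and $Z(y_p)$ lie in $\Sigma$. Thus $|C|\le3|\Sigma|$. By Lemma~\ref{lem:marks} and~\eqref{eq:supported}, the number of points returned is at most
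\begin{equation}\label{eq:heavy}
|M|+2|C|\le25(R+1)\opt(\cD).
\end{equation}

\section{Light demands}\label{sec:light}

\subsection{Small instances}

We begin with an algorithm that has a constant ratio but, in general, superpolynomial running time.

\begin{lemma}\label{lem:small}
Let $\cD'$ be a set of increasing demands with $N$ endpoints. For every fixed integer $t\ge0$, a solution of size at most $(5\cdot2^t-4)\opt(\cD')$ can be found in time $2^{N^{2/2^t}}\cdot N^{O(1)}$.
\end{lemma}

\begin{proof}
We use induction on $t$. For $t=0$, try all subsets of the at most $N^2$ crossings of the rows and columns of the endpoints.

For $t\ge1$, let $g=\lceil\sqrt N\rceil$. Draw a vertical line through every $g$-th endpoint in order of column, and a horizontal line through every $g$-th endpoint in order of row. There are at most $\sqrt N$ lines in each direction. They cut the plane into open vertical slabs, and also into open horizontal slabs, each containing at most $g-1<\sqrt N$ endpoints. Buy the endpoints and all crossings of the lines. For each endpoint, also buy the points of its row on the nearest vertical lines weakly to its left and right. This is at most $4N\le4\opt(\cD')$ points.

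Suppose that the rectangle of $(p,q)$ meets lines in both directions. Let $x'\le x''$ be the first and last vertical lines that it meets, and let $y'\le y''$ be the first and last horizontal ones. Then the demand is served by
\[
p,\ (x',y_p),\ (x',y'),\ (x'',y'),\ (x'',y''),\ (x'',y_q),\ q .
\]
The rectangle of any other demand lies in an open slab. Assign the demand to one such slab, and solve the demands of each slab with parameter $t-1$.

The part of an optimal solution inside a slab serves that slab's demands, and each point lies in at most two slabs. So the optima of the slabs sum to at most $2\opt(\cD')$. The ratio is at most $4+2(5\cdot2^{t-1}-4)=5\cdot2^t-4$. The time bound follows because each slab has at most $\sqrt N$ endpoints.
\end{proof}

\subsection{The algorithm}

Let $(p,q)$ be a light demand of level $j$, and let $\lambda$ be the least level such that $Y_\lambda(x_p)$ meets $[y_p,y_q]$. Then $j<\lambda\le D$. Let $I=I_k=(a,b]$ be the smallest range containing both $j$ and $\lambda$, and let $\mu=(a+b)/2$. By minimality,
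\[
a<j\le\mu<\lambda\le b .
\]
Both $p$ and $q$ lie in the columns of $B=B_\mu(x_p)$, and $[y_p,y_q]$ lies in a single gap $G$ of $B$.

For $i\le k$ we have $b_i\ge\lambda$, so $p_i$ and $q_i$ are defined. Moreover $(p_k,q_k)$ is an increasing demand. Indeed, $r_a(x_p)<\ell_a(x_q)$ because $a<j$, and $\up_b(p)\le\dn_b(q)$ because $b\ge\lambda$. The algorithm is as follows.

\begin{enumerate}
\item For every light demand, buy the anchors $(+,I_i,p_i)$ and $(-,I_i,q_i)$ for $0\le i\le k$. Put the demand $(p_k,q_k)$ into a \emph{local instance} $\cD(I,B,G)$, indexed by its range, block and gap.
\item Solve every nonempty local instance by Lemma~\ref{lem:small} with $t=2$, and buy the resulting points.
\end{enumerate}

\paragraph{Feasibility.}
By~\eqref{eq:chains}, step~1 provides staircases from $p$ to $p_k$ and from $q_k$ to $q$. Step~2 provides one from $p_k$ to $q_k$.

\paragraph{Cost analysis.}
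Every vertical edge of the staircase $\pi$ of a light demand lies in $B\times G$, so its level is greater than $\mu\ge j>a_i$. By Lemma~\ref{lem:support}, all anchors bought in step~1 are supported. This step therefore buys at most $|\Sigma|$ points.

The regions $B\times G$ of different local instances can overlap heavily, so we cannot simply restrict $S^*$ to each of them. But the rounding in step~1 has made all edges with level outside $I$ unnecessary.

\begin{lemma}\label{lem:local}
Every local instance has fewer than $2D^2$ endpoints, and
\[
\sum_{I,B,G}\opt\bigl(\cD(I,B,G)\bigr)\le16(R+1)\opt(\cD).
\]
\end{lemma}

\begin{proof}
Each endpoint of $\cD(I,B,G)$ equals $z_I^+$ or $z_I^-$ for an original endpoint $z\in B\times G$. Since $1\le\mu\le D-1$, the first statement follows from Lemma~\ref{lem:marks}.

Let $E(I,B,G)$ be the set of edges that lie in $B\times G$ and have their level in $I=(a,b]$. The range $I$ determines the level $\mu$ of $B$, so for fixed $I$ the regions $B\times G$ are disjoint. Each edge therefore belongs to at most $R+1$ of these sets. As $|E|\le2\opt(\cD)$, it suffices to give a solution for $\cD(I,B,G)$ with at most $8|E(I,B,G)|$ points.

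For each end $z$ of each edge in $E(I,B,G)$, take those of the four points
\begin{equation}\label{eq:four}
\{\ell_a(x_z),\,r_a(x_z)\}\times\{\dn_b(z),\,\up_b(z)\}
\end{equation}
that are defined. We show that these points serve every demand $(p_k,q_k)$ of the local instance. Let $(p,q)$ be a light demand that produced it, and let $\pi\subseteq B\times G$ be its staircase.

All columns of $B$ have the same marks at level $b$. So within $B$ we may write $\up_b(y)$ and $\dn_b(y)$ as functions of the row alone, with $\up_b(y)=\infty$ if there is no mark at or above $y$. On the rectangle of $(p,q)$, define the nondecreasing maps
\[
\varphi(x)=\min\{r_a(x),\,\ell_a(x_q)\},\qquad
\psi(y)=\min\{\up_b(y),\,\dn_b(y_q)\}.
\]
They send $p$ to $p_k$ and $q$ to $q_k$. By Observation~\ref{obs:mono}, they send $\pi$ to a staircase $\pi'$ from $p_k$ to $q_k$.

We have $\varphi(x)=\ell_a(x)$ if $x\in B_a(x_q)$, and $\varphi(x)=r_a(x)$ otherwise. Similarly, $\psi(y)=\up_b(y)$ if $y\le\dn_b(y_q)$, and $\psi(y)=\dn_b(y_q)=\dn_b(y)$ otherwise. So the image of any point $z$ of $\pi$ is one of the points~\eqref{eq:four}.

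Now consider an edge $e$ of $\pi$ whose ends have different images. If $e$ is horizontal, its ends lie in different blocks of level $a$, so its level is in $(a,j]\subseteq I$. If $e$ is vertical, its ends have different values of $\up_b$, so it meets a mark of level $b$ and its level is at most $b$. Its level is also greater than $\mu$, because it lies in $B\times G$. In both cases $e\in E(I,B,G)$.

Since $p_k\ne q_k$, every point of $\pi'$ is the image of an end of such an edge. Hence $\pi'$ uses only the points we have taken.
\end{proof}

Lemma~\ref{lem:small} has ratio $16$ for $t=2$. So the number of points bought for light demands is at most
\begin{equation}\label{eq:light}
|\Sigma|+16\cdot16(R+1)\opt(\cD)\le260(R+1)\opt(\cD).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
For increasing demands, the union of the sets constructed for the heavy and the light demands is a solution. By~\eqref{eq:heavy} and~\eqref{eq:light}, it has at most $285(R+1)\opt(\cD)$ points, and $R=O(\log\log s)$. The reduction to increasing demands loses only a constant factor.

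As for the running time, there are $O(2^D)=O(s^2)$ blocks. The marks, the anchors and the graph $H$ all have polynomial size and are computed directly from their definitions. There are at most $|\cD|$ nonempty local instances. Each has $N<2D^2$ endpoints, and so is solved in time $2^{\sqrt N}N^{O(1)}=2^{O(D)}=s^{O(1)}$. We may take $s\le\max\{4,2|\cD|\}$, so this is polynomial.
\end{proof}

\section{Counting only added points}\label{sec:ties}

When input points are both free and allowed to be aligned, they can encode a set system. We use the following known fact~\cite{DS}: for some $c'>0$, it is NP-hard to approximate set cover within a factor $c'\log k$ on instances with $k$ elements and $k^{O(1)}$ sets.

\begin{proof}[Proof of Theorem~\ref{thm:ties}]
Let $T_1,\dots,T_m$ be sets whose union is $\{1,\dots,k\}$. Give each of the $L$ incidences $i\in T_j$ its own row $h(i,j)\in\{1,\dots,L\}$. The set $P$ consists of the points $p_i=(i,-i)$ for all elements $i$, the points $(i,h(i,j))$ and $(k+j,h(i,j))$ for all incidences, and the point $q=(k+m+1,L+1)$. The demands are the pairs $(p_i,q)$.

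Given a cover, add $(k+j,L+1)$ for each of its sets $T_j$. If $i\in T_j$ for such a set, then $(p_i,q)$ is served by
\[
p_i,\ (i,h(i,j)),\ (k+j,h(i,j)),\ (k+j,L+1),\ q .
\]

For the converse, label column $k+j$ and all rows $h(\cdot,j)$ with the set $T_j$. Label column $i$ and row $-i$ with an arbitrary set containing $i$. A staircase from $p_i$ that uses only points of $P$ can reach only points of column $i$ and points of the columns $k+j$ with $i\in T_j$. For each such point, both its row and its column are labelled with sets containing $i$.

In any feasible superset $S$, the staircase from $p_i$ to $q$ therefore contains an added point, and the first added point on it lies in a row or column whose label contains $i$. So the labels of the rows and columns of the added points form a cover with at most $2|S\setminus P|$ sets. An $\alpha$-approximation for $|S\setminus P|$ thus gives a $2\alpha$-approximation for set cover. Since $n=k^{O(1)}$, the theorem follows.
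\end{proof}

\end{document}
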